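\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\hs}{\mathcal{H}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\rls}{\mathbb{R}}
\newcommand{\nato}{\mathbb{N}_0}
\newcommand{\expe}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\mi}{Min}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cldom}{\overline{dom}}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}
\title[Proximal splitting in Hadamard spaces]{Proximal splitting in Hadamard spaces without Lipschitz or compactness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
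\subjclass[2020]{Primary: 90C25; 65K05; Secondary: 53C23; 62L20}
\keywords{Hadamard space, proximal point algorithm, splitting, Moreau envelope, weak convergence, median, mean.}

\begin{abstract}
Ba\v{c}\'ak proved that the cyclic and random splitting proximal point algorithms minimize a sum of convex functions on a locally compact Hadamard space under a Lipschitz condition. Pischke recently obtained weak convergence of the random version without local compactness, still under a condition of Lipschitz type. We treat arbitrary convex lower semicontinuous functions on an arbitrary Hadamard space. The Lipschitz condition and the square summability of the step sizes are replaced by the single condition $\sum\lam_k\gamma(\lam_k)<\infty$, where $\gamma(\lam)$ measures how far the sum of the Moreau envelopes falls below the minimum. If moreover $\sum\lam_k=\infty$, both algorithms converge in locally compact spaces. They converge weakly in all Hadamard spaces when the step sizes are nonincreasing and $\inf k\lam_k>0$, or under a mild condition on the domains.

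Both requirements on the step sizes are sharp. In particular, no sequence of step sizes works for all problems, even in the plane, and weak convergence can fail in Hilbert space for two functions with a common minimizer. We also show that the algorithms for medians and means converge strongly in every Hadamard space, the cyclic ones as soon as $\lam_k\to0$ and $\sum\lam_k=\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\hs,d)$ be a Hadamard space and let $f_1,\dots,f_N\colon\hs\to(-\infty,\infty]$ be convex and lower semicontinuous (lsc). We wish to minimize
\begin{equation}\label{eq:f}
f:=\sum_{n=1}^N f_n .
\end{equation}
Throughout the paper we assume that the set $\mi(f)$ of minimizers is nonempty and that $m:=\min f$ is finite. The model case is
\begin{equation}\label{eq:weighted}
f(x):=\sum_{n=1}^N w_n d(x,a_n)^p,\qquad p\in[1,\infty),
\end{equation}
with $a_n\in\hs$ and positive weights $w_n$ of sum one. Its minimizers are geometric medians for $p=1$ and the Fr\'echet mean for $p=2$. Constraints enter~\eqref{eq:f} through indicator functions $\iota_C$, which equal $0$ on $C$ and $\infty$ elsewhere. The splitting proximal point algorithm (PPA) applies the resolvents
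\begin{equation*}
J^n_\lam(x):=\argmin_{y\in\hs}\Bigl[f_n(y)+\frac1{2\lam}d(x,y)^2\Bigr]
\end{equation*}
one at a time, in cyclic or in random order, with step sizes $\lam_k>0$; see Definition~\ref{def:alg}.

\subsection*{Earlier work}
Extending a Euclidean result of D.~Bertsekas~\cite{bertsekas}, M.~Ba\v{c}\'ak \cite[Theorems 3.4 and 3.7]{mm} proved that both versions converge to a minimizer if $\hs$ is locally compact, the $f_n$ satisfy a Lipschitz condition along the iterates, and
\begin{equation}\label{eq:l2}
\sum_k\lam_k=\infty,\qquad\sum_k\lam_k^2<\infty .
\end{equation}
S.~Ohta and M.~P\'alfia~\cite{ohtapalfia} covered other curvature bounds, and dispensed with local compactness for strongly convex $f$. The random version was extended to integral functionals in~\cite{variational}, under the growth condition
\begin{equation}\label{eq:growth}
f_n(x)-f_n(y)\le L_n\bigl(1+d(x,o)\bigr)d(x,y),\qquad x,y\in\hs,
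\end{equation}
where $o$ is a base point. The closest result to ours is due to N.~Pischke~\cite{pischke}. Solving problems posed in~\cite{challenges}, he showed that under~\eqref{eq:l2} and~\eqref{eq:growth} the random version converges weakly, almost surely, in every separable Hadamard space. His theorem includes integral functionals, which we do not consider.

Conditions of this kind exclude even the basic problem of minimizing a linear function over an intersection of convex sets. For such problems in Hilbert space, G.~Passty~\cite{passty} and P.~Bianchi~\cite{bianchi} proved weak convergence of \emph{averages} of the iterates, assuming among other things that the sum of the subdifferentials is maximal monotone. Convergence of the iterates under regularity assumptions in Euclidean space is studied in~\cite{bianchihachem}.

\subsection*{The splitting gap}
One would like simply to delete local compactness and the Lipschitz condition from the theorems of~\cite{mm}, and retain weak convergence. We show that this is impossible, and we identify what is needed instead. Fix $z\in\mi(f)$ and put
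\begin{equation}\label{eq:gap}
F_\lam(x):=\sum_{n=1}^N\min_{y\in\hs}\Bigl[f_n(y)+\frac1{2\lam}d(x,y)^2\Bigr],\qquad
\gamma(\lam):=m-\inf_{d(x,z)\le1}F_\lam(x).
\end{equation}
We call $\gamma$ the \emph{splitting gap}. It always tends to zero as $\lam\to0$, and it depends on the choice of $z$ only up to a constant factor. Our condition on the step sizes is
\begin{equation}\label{eq:step}
\sum_k\lam_k=\infty,\qquad\sum_k\lam_k\gamma(\lam_k)<\infty .
\end{equation}
If all but one of the $f_n$ are Lipschitz near a single minimizer, then $\gamma(\lam)=O(\lam)$, and so~\eqref{eq:l2} implies~\eqref{eq:step}.

Our main result is Theorem~\ref{thm:main}. Under~\eqref{eq:step}, both versions of the PPA converge to a minimizer if $\hs$ is locally compact. In an arbitrary Hadamard space they converge weakly if either $(\lam_k)$ is nonincreasing with $\inf_{k\ge1}k\lam_k>0$, or $\cldom f=\bigcap_n\cldom f_n$. The first alternative asks nothing of the functions. For example, the step sizes $\lam_k=1/(k+1)$ work for every problem with $\int_0^1\gamma(\lam)\lam^{-1}\,d\lam<\infty$. The second alternative contains Pischke's theorem for finite sums. If $\hs$ is locally compact and the minimizer is unique, no condition on the gap is needed (Theorem~\ref{thm:bounded}).

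Condition~\eqref{eq:step} is modelled on the summability conditions for penalization methods in Hilbert space due to H.~Attouch, A.~Cabot and M.-O.~Czarnecki; see~\cite{acc} and the references therein. The outline of our proof, by quasi-Fej\'er monotonicity, is that of~\cite{bertsekas,mm,pischke}. The difficulty is to identify the weak cluster points. In~\cite{pischke} this is done by proving $f(x_k)\to m$, whereas here $f$ may be infinite at every iterate.

\subsection*{Sharpness}
Theorem~\ref{thm:plane} gives a family of problems in $\rls^2$ for which the iterates escape to infinity whenever the second half of~\eqref{eq:step} fails. The family realizes every rate $\gamma(\lam)\asymp\lam^\beta$ with $0<\beta<1$, and it defeats every prescribed sequence of step sizes. Theorem~\ref{thm:hilbert} shows that for \emph{every} nonincreasing sequence with $\inf_{k\ge1}k\lam_k=0$, weak convergence fails for some problem in Hilbert space with $\gamma=0$.

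\subsection*{Medians and means}
For the function~\eqref{eq:weighted} we obtain strong convergence in every Hadamard space (Theorem~\ref{thm:median}). A remark in \cite[Section~3]{mm} points out that this would follow if closed convex hulls of finite sets were compact. We need no such compactness, and in the cyclic case we need no square summability either.

\subsection*{The organization of the paper}
Section~\ref{sec:preli} collects the background and the basic properties of the gap. The convergence theorems are proved in Section~\ref{sec:ppa} and applied to medians and means in Section~\ref{sec:mm}. Section~\ref{sec:sharp} contains the counterexamples.

\section{Preliminaries}\label{sec:preli}

\subsection*{Hadamard spaces}
The facts recalled in this subsection and the next can be found in \cite[Chapters 1--3]{book}. We write $(1-t)x+ty$ for the points of the geodesic $[x,y]$. A Hadamard space is a complete geodesic space in which
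\begin{equation}\label{eq:cat}
d\bigl(a,(1-t)x+ty\bigr)^2\le(1-t)d(a,x)^2+t\,d(a,y)^2-t(1-t)d(x,y)^2
\end{equation}
for all $a,x,y\in\hs$ and $t\in[0,1]$. Its metric is jointly convex, and any four points satisfy Reshetnyak's inequality
\begin{equation}\label{eq:resh}
d(x,y)^2+d(u,v)^2\le d(x,v)^2+d(u,y)^2+2d(x,u)d(y,v).
\end{equation}
The metric projection onto a closed convex set $C$ is denoted by $P_C$.

A bounded sequence $(v_i)$ \emph{converges weakly} to $v$ if, for each of its subsequences, $v$ minimizes the upper limit of $d(v_i,\cdot)$ along that subsequence. In this case~\eqref{eq:cat} gives
\begin{equation}\label{eq:opial}
\limsup_i d(v_i,v)^2+d(v,y)^2\le\limsup_i d(v_i,y)^2,\qquad y\in\hs .
\end{equation}
Every bounded sequence has a weakly convergent subsequence, and it converges weakly if it has only one weak cluster point. Closed convex sets are weakly sequentially closed, and convex lsc functions are weakly sequentially lsc. If $\hs$ is locally compact, then its closed balls are compact and weak convergence coincides with strong convergence.

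\subsection*{Resolvents and envelopes}
Let $h$ be a convex lsc function with nonempty domain $\dom h=\{h<\infty\}$. Its resolvent $J_\lam$ is nonexpansive, and
\begin{equation}\label{eq:prox}
d(J_\lam x,y)^2\le d(x,y)^2-d(x,J_\lam x)^2-2\lam\bigl[h(J_\lam x)-h(y)\bigr],\qquad x,y\in\hs;
\end{equation}
see the proof of \cite[Lemma 3.2]{mm}. If $y\in\dom h$, then $J_\lam y\to y$ as $\lam\to0$. The Moreau envelope
\begin{equation*}
h_\lam(x):=h(J_\lam x)+\frac1{2\lam}d(x,J_\lam x)^2
\end{equation*}
is finite, convex in $x$, nonincreasing in $\lam$, and at most $h(x)$. Both $h$ and $h_\lam$ have a lower bound of the form $-C(1+d(\cdot,z))$. In this notation $F_\lam=\sum_n(f_n)_\lam\le f$.

\subsection*{Almost minimizing sequences}
We call a bounded sequence $(v_i)$ \emph{almost minimizing} if there are points $y_i^1,\dots,y_i^N$ such that
\begin{equation*}
d(v_i,y_i^n)\to0\quad(n=1,\dots,N),\qquad\limsup_i\sum_{n=1}^Nf_n(y_i^n)\le m .
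\end{equation*}
Strong convergence will be obtained under the following condition.
\begin{itemize}
\item[(C)] Either $\hs$ is locally compact, or one of the $f_n$ equals $\varphi(d(\cdot,a))$, where $a\in\hs$ and $\varphi\colon[0,\infty)\to\rls$ is convex and strictly increasing.
\end{itemize}

\begin{lem}\label{lem:limit}
\begin{enumerate}
\item If an almost minimizing sequence converges weakly to $v$, then $v\in\mi(f)$ and $f_n(y_i^n)\to f_n(v)$ for each $n$. Under \textup{(C)} the convergence is strong.
\item If $(v_i)$ is bounded, $\mu_i\to0$ and $\limsup_iF_{\mu_i}(v_i)\le m$, then $(v_i)$ is almost minimizing, with $y_i^n=J^n_{\mu_i}v_i$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each sequence $(y_i^n)_i$ converges weakly to $v$, so $f_n(v)\le\liminf_if_n(y_i^n)$. Summing over $n$ gives $f(v)\le m$. Hence $f(v)=m$ and $f_n(y_i^n)\to f_n(v)$. If $f_n=\varphi(d(\cdot,a))$, it follows that $d(v_i,a)\to d(v,a)$, and~\eqref{eq:opial} with $y=a$ yields $v_i\to v$.

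(2) The points $y_i^n$ are bounded, because $d(y_i^n,J^n_{\mu_i}z)\le d(v_i,z)$. The numbers $f_n(y_i^n)$ are therefore bounded from below, and so $d(v_i,y_i^n)^2=O(\mu_i)$. Finally, $\sum_nf_n(y_i^n)\le F_{\mu_i}(v_i)$.
\end{proof}

\subsection*{The splitting gap}
\begin{lem}\label{lem:gap}
The function $\gamma$ is finite, nonnegative and nondecreasing, and $\gamma(\lam)\to0$ as $\lam\to0$. For $K\ge1$ and $x\in\hs$ we have
\begin{equation}\label{eq:gapprop}
\gamma(K\lam)\le K\gamma(\lam),\qquad m-F_\lam(x)\le\gamma(\lam)\max\{1,d(x,z)\}.
\end{equation}
If the ball in~\eqref{eq:gap} is replaced by any ball of positive radius centered at a minimizer, then $\gamma$ changes at most by a constant factor.
\end{lem}
\begin{proof}
The first three properties are clear, since $F_\lam(z)\le m$. If $\gamma(\lam)$ did not tend to zero, there would be $\delta>0$, $\mu_i\to0$ and a weakly convergent sequence $(v_i)$ with $F_{\mu_i}(v_i)\le m-\delta$. This contradicts Lemma~\ref{lem:limit}.

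Let $d(x,z)\le1$ and $t=1/K$. Test the $n$-th envelope at $(1-t)z+tx$ with the point $(1-t)z+tJ^n_{K\lam}x$. By the convexity of $f_n$ and of the metric,
\begin{equation*}
m-\gamma(\lam)\le F_\lam\bigl((1-t)z+tx\bigr)\le(1-t)m+tF_{K\lam}(x).
\end{equation*}
This proves the first inequality in~\eqref{eq:gapprop}. The second follows from the convexity of $F_\lam$ on $[z,x]$ and $F_\lam(z)\le m$. The same argument applies to any ball centered at a minimizer, which gives the last assertion.
\end{proof}

\begin{exa}\label{exa:gap}
(a) If the $f_n$ have a common minimizer, then $F_\lam\ge m$ and $\gamma=0$.

(b) Let $0<\alpha\le1$, and suppose that $f_2,\dots,f_N$ are $\alpha$-H\"older with constant $L$ on the ball of radius $2r$ about a minimizer. Nothing is assumed about $f_1$. Then $\gamma(\lam)=O(\lam^{\alpha/(2-\alpha)})$ as $\lam\to0$. Indeed, for $x$ in the concentric ball of radius $r$ and small $\lam$, the points $J^n_\lam x$ lie in the larger ball. With $\delta:=\max_nd(x,J^n_\lam x)$ we get
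\begin{equation*}
F_\lam(x)\ge f(J^1_\lam x)-NL(2\delta)^\alpha+\frac{\delta^2}{2\lam}\ge m-C\lam^{\alpha/(2-\alpha)}.
\end{equation*}
In particular, $\gamma(\lam)=O(\lam)$ under~\eqref{eq:growth} and for~\eqref{eq:weighted}.

(c) Let $\hs$ be a Hilbert space, and suppose that for some $x$ there are $g_n\in\partial f_n(x)$ with $\sum_ng_n=0$. Bounding each $f_n$ by its affine minorant at $x$ gives $\gamma(\lam)\le\frac\lam2\sum_n\|g_n\|^2$.

(d) If $\hs$ is a Euclidean space and the $f_n$ are semialgebraic, then $\gamma$ is semialgebraic by the Tarski--Seidenberg theorem. Since it tends to zero, $\gamma(\lam)=O(\lam^\beta)$ for some $\beta>0$.
\end{exa}

\subsection*{Almost supermartingales}
We use the following case of the Robbins--Siegmund theorem \cite[Theorem 1]{rs}.
\begin{thm}\label{thm:rs}
Let $(Y_k)$ and $(W_k)$ be nonnegative random variables adapted to a filtration $(\cf_k)$, with $\expe(Y_{k+1}\mid\cf_k)\le Y_k+W_k$. Then $(Y_k)$ has a finite limit almost surely on the event $\{\sum_kW_k<\infty\}$.
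\end{thm}

\section{The proximal point algorithm}\label{sec:ppa}

We treat the two algorithms of~\cite{mm} together.

\begin{defi}\label{def:alg}
Let $x_0\in\hs$ and let $(\lam_k)_{k\in\nato}$ be positive numbers. The \emph{cyclic order version} of the PPA is
\begin{equation*}
x_{kN+n}:=J^n_{\lam_k}(x_{kN+n-1}),\qquad k\in\nato,\ n=1,\dots,N,
\end{equation*}
and for it we put $u_k:=x_{kN}$, $y_k^n:=x_{kN+n}$ and $c:=1$. The \emph{random order version} is
\begin{equation*}
x_{k+1}:=J^{r_k}_{\lam_k}(x_k),\qquad k\in\nato,
\end{equation*}
where the $r_k$ are independent and uniformly distributed on $\{1,\dots,N\}$. For it we put $u_k:=x_k$, $y_k^n:=J^n_{\lam_k}(x_k)$ and $c:=1/N$.
\end{defi}

Let $\cf_k:=\sigma(r_0,\dots,r_{k-1})$ and $\expe_k:=\expe(\,\cdot\mid\cf_k)$. In the cyclic case the probability space is trivial, so expectations can be ignored. Each $u_k$ takes only finitely many values, and no question of integrability arises. Define
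\begin{equation*}
\Delta_k:=\sum_{n=1}^Nf_n(y_k^n)-m,\qquad\sigma_k:=\sum_{n=1}^Nd(u_k,y_k^n)^2 .
\end{equation*}
These are $\cf_k$-measurable, and the definition of the envelopes gives
\begin{equation}\label{eq:test}
F_\mu(u_k)\le m+\Delta_k+\frac{\sigma_k}{2\mu},\qquad\mu>0 .
\end{equation}

We shall need to compare the iterates with points at which $f$ is infinite. Inequality~\eqref{eq:prox} is of no use for this, and we replace it as follows.

\begin{lem}\label{lem:onestep}
Let $h$ be convex and lsc, with nonempty domain and resolvent $J_\lam$. For all $x,y\in\hs$,
\begin{equation*}
d(J_\lam x,y)^2\le d(x,y)^2-\tfrac12d(x,J_\lam x)^2-2\lam\bigl[h(J_\lam x)-h_{\lam/2}(y)\bigr].
\end{equation*}
\end{lem}
\begin{proof}
Put $v:=J_{\lam/2}y$ and $s:=d(x,J_\lam x)$. By~\eqref{eq:resh} and~\eqref{eq:prox},
\begin{align*}
d(J_\lam x,y)^2-d(x,y)^2&\le d(J_\lam x,v)^2-d(x,v)^2+2s\,d(y,v)\\
&\le-s^2-2\lam\bigl[h(J_\lam x)-h(v)\bigr]+\tfrac12s^2+2d(y,v)^2 .
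\end{align*}
It remains to note that $2\lam h(v)+2d(y,v)^2=2\lam h_{\lam/2}(y)$.
\end{proof}

\begin{lem}\label{lem:key}
Put
\begin{equation*}
D_k:=2\lam_k\Delta_k^++\frac{\sigma_k}{4N^2},\qquad\eps_k:=8N^2\lam_k\gamma(\lam_k)\bigl(1+d(u_k,z)^2\bigr).
\end{equation*}
In both versions, every $\cf_k$-measurable point $y$ satisfies
\begin{align}
\expe_kd(u_{k+1},y)^2&\le d(u_k,y)^2-c\Bigl[2\lam_k\Delta_k+\frac{\sigma_k}{2N^2}\Bigr]+2c\lam_k\bigl[F_{\lam_k/2}(y)-m\bigr]\label{eq:key1}\\
&\le d(u_k,y)^2-cD_k+\eps_k+2c\lam_k\bigl[F_{\lam_k/2}(y)-m\bigr].\label{eq:key2}
\end{align}
\end{lem}
\begin{proof}
In the random case, average Lemma~\ref{lem:onestep} over $h=f_1,\dots,f_N$. In the cyclic case, sum it along the cycle and use
\begin{equation*}
\sigma_k\le N^2\sum_{n=1}^Nd(x_{kN+n-1},x_{kN+n})^2 .
\end{equation*}
This proves~\eqref{eq:key1}. Next, \eqref{eq:test} with $\mu=4N^2\lam_k$ and~\eqref{eq:gapprop} give
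\begin{equation}\label{eq:lower}
2\lam_k\Delta_k+\frac{\sigma_k}{4N^2}\ge2\lam_k\bigl[F_{4N^2\lam_k}(u_k)-m\bigr]\ge-\eps_k .
\end{equation}
Hence $2\lam_k\Delta_k+\sigma_k/(2N^2)\ge D_k-\eps_k$, whatever the sign of $\Delta_k$. This proves~\eqref{eq:key2}.
\end{proof}

\subsection*{The main theorem}
\begin{thm}[Cyclic and random order versions of the PPA]\label{thm:main}
Let $(\hs,d)$ be a Hadamard space, let $f$ be of the form~\eqref{eq:f} with $\mi(f)\ne\emptyset$, and let $(\lam_k)$ satisfy~\eqref{eq:step}. The following holds for the cyclic order version, and almost surely for the random order version.

The sequence $(x_j)$ is bounded. There are $x^*\in\mi(f)$ and $G\subset\nato$, with $\sum_{k\notin G}\lam_k<\infty$, such that $(u_k)_{k\in G}$ converges weakly to $x^*$. Moreover:
\begin{enumerate}
\item If \textup{(C)} holds, in particular if $\hs$ is locally compact, then $(x_j)$ converges strongly to $x^*$.
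\item If $(\lam_k)$ is nonincreasing and $\inf_{k\ge1}k\lam_k>0$, then $(x_j)$ converges weakly to $x^*$.
\item If $\cldom f=\bigcap_n\cldom f_n$, then $(x_j)$ converges weakly to $x^*$.
\end{enumerate}
\end{thm}

The condition in (3) holds, for instance, if all the domains are closed, or if all but one of the functions are finite.

\begin{proof}
Step 1: Quasi-Fej\'er monotonicity. If $y\in\mi(f)$, the last term in~\eqref{eq:key2} is nonpositive. Taking $y=z$, we see that the numbers $A_k:=1+\expe d(u_k,z)^2$ satisfy
\begin{equation*}
A_{k+1}\le\bigl(1+8N^2\lam_k\gamma(\lam_k)\bigr)A_k-c\,\expe D_k .
\end{equation*}
By~\eqref{eq:step} they are bounded, and consequently
\begin{equation}\label{eq:sum}
\sum_k\expe(D_k+\eps_k)<\infty .
\end{equation}
Almost surely, therefore, the series $\sum\eps_k$, $\sum\sigma_k$ and $\sum\lam_k\Delta_k^+$ converge. As $\sigma_k\to0$, it suffices to prove all assertions for $(u_k)$ in place of $(x_j)$.

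By Theorem~\ref{thm:rs}, the sequence $d(u_k,y)$ converges almost surely for each $y\in\mi(f)$. In particular, $(u_k)$ is bounded. Let $S$ be the closed convex hull of the countable set of all possible values of all the $u_k$. It is separable and contains every weak cluster point of $(u_k)$. Using a countable dense subset of $S\cap\mi(f)$, we find that almost surely
\begin{equation}\label{eq:fejer}
\lim_kd(u_k,y)\ \text{ exists for every }y\in S\cap\mi(f).
\end{equation}
It follows that at most one weak cluster point of $(u_k)$ is a minimizer. Indeed, if $v$ and $v'$ are two such points, and $\rho$ and $\rho'$ are the corresponding limits in~\eqref{eq:fejer}, then~\eqref{eq:opial} gives $\rho^2+d(v,v')^2\le\rho'^2$ and $\rho'^2+d(v,v')^2\le\rho^2$.

Step 2: The set $G$, and assertion (1). Choose positive numbers $\delta_k\to0$ with $\sum\lam_k\Delta_k^+/\delta_k<\infty$, and let $G:=\{k\colon\Delta_k\le\delta_k\}$. Then $\sum_{k\notin G}\lam_k<\infty$. Thus $G$ is infinite, and $(u_k)_{k\in G}$ is almost minimizing. By Lemma~\ref{lem:limit} and Step~1, this subsequence converges weakly to a minimizer $x^*\in S$. Under (C) it converges strongly, and then~\eqref{eq:fejer} gives $d(u_k,x^*)\to0$.

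Step 3: Assertion (2). We show that on each dyadic block of indices the sequence stays close to one well chosen earlier iterate. (The use of an earlier iterate as the comparison point is familiar from the analysis of last iterates~\cite{shamirzhang}.) Let $b:=\inf_{k\ge1}k\lam_k$ and
\begin{equation*}
\eta_i:=\sum_{2^i\le k<2^{i+2}}\expe(D_k+\eps_k).
\end{equation*}
Then $\sum\eta_i<\infty$ by~\eqref{eq:sum}. Choose a deterministic index $j_i\in[2^i,2^{i+1})$ with $\expe D_{j_i}\le2^{-i}\eta_i$. Almost surely $\sum_i2^iD_{j_i}<\infty$, and so
\begin{equation*}
\Delta_{j_i}^+\le\frac{D_{j_i}}{2\lam_{j_i}}\le\frac{2^iD_{j_i}}b\to0 .
\end{equation*}
Hence $(u_{j_i})$ is almost minimizing, and it converges weakly to $x^*$ by Lemma~\ref{lem:limit} and Step~1.

Fix $i$ and write $j=j_i$. For $k\ge j$ we have $\lam_k\le\lam_j$, so~\eqref{eq:test} gives
\begin{equation*}
2\lam_k\bigl[F_{\lam_k/2}(u_j)-m\bigr]\le2\lam_k\Delta_j+2\sigma_j\le8N^2D_j .
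\end{equation*}
By~\eqref{eq:key2} with $y=u_j$, the variables $V_k:=d(u_k,u_j)^2$ satisfy $V_j=0$ and
\begin{equation*}
\expe_kV_{k+1}\le V_k+\eps_k+8N^2D_j,\qquad k\ge j .
\end{equation*}
Let $\delta>0$. Stopping at the first $k$ with $V_k\ge\delta$, or at $2^{i+2}$ if that comes earlier, we obtain
\begin{equation*}
\delta\,\prob\Bigl(\max_{j\le k\le2^{i+2}}V_k\ge\delta\Bigr)\le\sum_{j\le k<2^{i+2}}\expe\bigl(\eps_k+8N^2D_j\bigr)\le(1+24N^2)\eta_i .
\end{equation*}
By the Borel--Cantelli lemma,
\begin{equation*}
\max_{2^{i+1}\le k\le2^{i+2}}d(u_k,u_{j_i})\to0\quad\text{as }i\to\infty,
\end{equation*}
almost surely. Thus $(u_k)$ converges weakly to $x^*$.

Step 4: Assertion (3). We claim that almost surely
\begin{equation}\label{eq:tauber}
\liminf_kd(u_k,y)=\liminf_{k\in G}d(u_k,y)\qquad\text{for every }y\in S\cap\cldom f .
\end{equation}
Both sides are $1$-Lipschitz in $y$, and $S\cap\cldom f$ lies in the closure of a countable subset of $\dom f$. It is therefore enough to prove the equality almost surely for one fixed $y\in\dom f$. Put $V_k:=d(u_k,y)^2$, and let $q>0$ be rational. Distinguishing the cases $V_k\ge q$ and $V_k<q$, we get from~\eqref{eq:key2} that
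\begin{equation*}
\expe_k\min\{V_{k+1},q\}\le\min\{V_k,q\}+\eps_k+2\lam_k\bigl[f(y)-m\bigr]\mathbf 1_{\{V_k<q\}} .
\end{equation*}
On the event $\{q<\liminf_{k\in G}V_k\}$, only finitely many $k\in G$ have $V_k<q$, so the last term is summable. By Theorem~\ref{thm:rs}, the sequence $\min\{V_k,q\}$ converges almost surely on this event. Its limit is $q$, as one sees along $G$. Hence $\liminf_kV_k\ge q$ there, and~\eqref{eq:tauber} follows.

Now let $v$ be a weak cluster point of $(u_k)$. Since $y_k^n\in\dom f_n$ and $\sigma_k\to0$, the point $v$ lies in each $\cldom f_n$, and hence in $S\cap\cldom f$. Put $\rho:=\lim_kd(u_k,x^*)$ and $\ell:=\liminf_kd(u_k,v)$. Applying~\eqref{eq:opial} to a subsequence converging weakly to $v$ gives
\begin{equation*}
\ell^2+d(v,x^*)^2\le\rho^2 .
\end{equation*}
By~\eqref{eq:tauber}, there is a subsequence of $(u_k)_{k\in G}$ along which $d(u_k,v)\to\ell$. Applying~\eqref{eq:opial} to it gives $\rho^2+d(v,x^*)^2\le\ell^2$. Therefore $v=x^*$, which completes the proof.
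\end{proof}

\begin{rem}
The Lipschitz conditions in~\cite{mm} are imposed only along the iterates. They imply $f_n(u_k)-f_n(y_k^n)\le L\,d(u_k,y_k^n)$, and our proof covers this situation as well. Indeed, then $u_k\in\dom f$ and $\Delta_k\ge-L\sqrt{N\sigma_k}$. The left side of~\eqref{eq:lower} is thus at least $-4N^3L^2\lam_k^2$, so under~\eqref{eq:l2} we may take $\eps_k:=4N^3L^2\lam_k^2$ throughout. All weak cluster points lie in $\cldom f$, so Step~4 applies. Both theorems of~\cite{mm} therefore hold in every Hadamard space, with weak convergence.
\end{rem}

\begin{cor}
Let $\hs$ be any Hadamard space. Both versions of the PPA converge weakly to a minimizer, almost surely in the random case, in each of the following situations.
\begin{enumerate}
\item $\lam_k=1/(k+1)$ and $\int_0^1\gamma(\lam)\lam^{-1}\,d\lam<\infty$. This includes all cases of Example~\ref{exa:gap}.
\item $\lam_k=(k+1)^{-s}$ and $\gamma(\lam)=O(\lam^\beta)$, where $1/(1+\beta)<s\le1$.
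\end{enumerate}
If $\hs$ is locally compact, then for every $f$ there are step sizes for which both versions converge.
\end{cor}
\begin{proof}
Assertions (1) and (2) follow from Theorem~\ref{thm:main}(2) and the monotonicity of $\gamma$. For the last one, choose $\mu_i\in(0,1]$ with $\gamma(\mu_i)\le2^{-i}$, and use the step size $\mu_i$ exactly $\lceil1/\mu_i\rceil$ times. Then~\eqref{eq:step} holds.
\end{proof}

\subsection*{Bounded sets of minimizers}
When (C) holds and $\mi(f)$ is bounded, the iterates approach $\mi(f)$ regardless of the gap.

\begin{thm}\label{thm:bounded}
Assume \textup{(C)}, and let $M:=\mi(f)$ be bounded and $\sum\lam_k=\infty$. Then $d(x_j,M)\to0$ for the cyclic order version if $\lam_k\to0$, and almost surely for the random order version if $\sum\lam_k^2<\infty$.
\end{thm}
\begin{proof}
Fix $\delta>0$. There are $\theta,\mu>0$ such that
\begin{equation}\label{eq:grow}
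F_\mu(x)\ge m+\theta\,d(x,M)\qquad\text{whenever }d(x,M)\ge\delta .
\end{equation}
By the convexity of $F_\mu$ on $[P_Mx,x]$, it suffices to check this when $d(x,M)=\delta$. If it failed there for all $\theta=\mu=1/i$, Lemma~\ref{lem:limit} would give points at distance $\delta$ from $M$ converging strongly to a point of $M$, which is absurd.

Put $\rho_k:=d(u_k,M)$, and consider only $k$ so large that $2N^2\lam_k\le\mu$. We have
\begin{equation}\label{eq:rho}
\rho_{k+1}^2\le\rho_k^2+2\lam_kX_k,
\end{equation}
where $X_k:=m-F_\mu(u_k)$ in the cyclic case and $X_k:=f_{r_k}(P_Mu_k)-(f_{r_k})_\mu(u_k)$ in the random case. The former follows from~\eqref{eq:key1} and~\eqref{eq:test}, and the latter from~\eqref{eq:prox}, with $y=P_Mu_k$. The $f_n$ are bounded from below on $M$ and their sum is constant there, so they are bounded on $M$. Hence $X_k\le C(1+\rho_k)$ with a deterministic constant $C>0$. In particular,
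\begin{equation}\label{eq:inside}
\rho_{k+1}^2\le\delta^2+2C(1+\delta)\lam_k\qquad\text{if }\rho_k<\delta .
\end{equation}

If $\rho_k\ge\delta$, then~\eqref{eq:rho} gives $\rho_{k+1}\le\rho_k+\lam_kX_k/\rho_k$. Here $X_k/\rho_k\le C':=C(1+1/\delta)$, and $\expe_kX_k/\rho_k\le-c\theta$ by~\eqref{eq:grow}. Define
\begin{equation*}
Y_k:=\max\{X_k/\rho_k,\,-N(C'+\theta)\}\ \text{ if }\rho_k\ge\delta,\qquad Y_k:=-c\theta\ \text{ otherwise}.
\end{equation*}
The $Y_k$ are uniformly bounded, and still $\expe_kY_k\le-c\theta$. Indeed, if the truncation affects one of the at most $N$ equally likely outcomes, then the conditional mean is at most $-\theta$.

Let $\xi_k:=\lam_k(Y_k-\expe_kY_k)$. The series $\sum\xi_k$ vanishes in the cyclic case. In the random case its partial sums form an $L^2$-bounded martingale, so it converges almost surely. We have
\begin{equation*}
\rho_{k+1}\le\rho_k-c\theta\lam_k+\xi_k\qquad\text{if }\rho_k\ge\delta .
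\end{equation*}
Since $\sum\lam_k=\infty$, it follows that $\rho_k<\delta$ infinitely often. Summing from the last such index and using~\eqref{eq:inside}, we get $\limsup\rho_k\le\delta$. Letting $\delta\to0$ along a sequence yields $\rho_k\to0$.

Finally, $(u_k)$ is bounded, so $\eps_k\to0$. By~\eqref{eq:key2} with $y=P_Mu_k$ we have $cD_k\le\rho_k^2+\eps_k\to0$. Thus $\sigma_k\to0$ and $d(x_j,M)\to0$.
\end{proof}

\section{Computing medians and means}\label{sec:mm}

Let $f_n=w_nd(\cdot,a_n)^p$ as in~\eqref{eq:weighted}. The resolvent $J^n_\lam$ moves a point $x$ along the geodesic $[x,a_n]$. It travels the distance $\min\{\lam w_n,d(x,a_n)\}$ if $p=1$, and the fraction $2\lam w_n/(1+2\lam w_n)$ of the geodesic if $p=2$. The resulting algorithms are written out in \cite[Section~4]{mm}. The main point of the next theorem is the case $p=1$; for $p=2$ compare~\cite{ohtapalfia}.

\begin{thm}\label{thm:median}
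Let $\hs$ be any Hadamard space and let $f$ be of the form~\eqref{eq:weighted}.
\begin{enumerate}
\item If $\lam_k\to0$ and $\sum\lam_k=\infty$, the cyclic order version converges strongly to a minimizer of $f$.
\item If~\eqref{eq:l2} holds, the random order version converges strongly to a minimizer of $f$ almost surely.
\end{enumerate}
\end{thm}
\begin{proof}
The function $f$ is coercive, so $M:=\mi(f)$ is nonempty and bounded \cite[Lemma 2.3]{mm}. Condition (C) holds, and $\gamma(\lam)=O(\lam)$. Thus (2) follows from Theorem~\ref{thm:main}(1).

In case (1), Theorem~\ref{thm:bounded} gives $d(x_j,M)\to0$. We are done if $M$ is a single point, as it is for $p>1$ by strict convexity. So let $p=1$ and suppose that $M$ has more than one point. Then $M$ is a geodesic segment. This is known (see~\cite{schoetz}), but we need the argument. As $f$ is constant on $M$, each $d(\cdot,a_n)$ is affine along geodesics in $M$. Inequality~\eqref{eq:cat} with $t=\frac12$ then forces
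\begin{equation*}
|d(x,a_n)-d(y,a_n)|=d(x,y),\qquad x,y\in M .
\end{equation*}
Hence $M$ is isometric to a compact interval, say $M=[q,q']$. Each $d(\cdot,a_n)$ has a constant slope $s_n=\pm1$ on $M$, and $\sum_nw_ns_n=0$. For $x\in M$, the geodesic $[x,a_n]$ runs along $M$ up to the endpoint nearer to $a_n$.

Let $y\in M\setminus\{q,q'\}$ and $\lam<\min\{d(y,q),d(y,q')\}$. A cycle started at $y$ stays in $M$, and its $n$-th step is a shift by $-\lam w_ns_n$. The cycle therefore returns to $y$. Since resolvents are nonexpansive and $\lam_k\to0$, the sequence $d(u_k,y)$ is eventually nonincreasing. By density, $d(u_k,y)$ converges for every $y\in M$. As $M$ is compact and $d(u_k,M)\to0$, the sequence $(u_k)$ has a strong cluster point in $M$, and so it converges to that point. The steps within the $k$-th cycle have total length at most $\lam_k$, so $(x_j)$ converges as well.
\end{proof}

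\begin{rem}
For medians, the range of step sizes in (1) is exact. Take $\hs=\rls$, $a_1=-1$, $a_2=1$ and equal weights. A limit of $(x_j)$ differs from at least one $a_n$, so convergence forces $\lam_k\to0$. If $\sum\lam_k<\infty$, the iterates from a distant starting point do not reach $\mi(f)$.
\end{rem}

\section{Sharpness of the step size conditions}\label{sec:sharp}

\subsection*{The gap condition}
Let $c_i\ge0$ with $\sum_{i\ge1}c_i=1$, and let $0<\alpha_i\le\theta<1$. On $\rls^2$ consider
\begin{equation}\label{eq:plane}
f_1:=\iota_{\rls\times\{0\}},\qquad
f_2(s,t):=\begin{cases}-\sum_ic_is^{1-\alpha_i}t^{\alpha_i}&\text{if }s,t\ge0,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
Both functions are convex and lsc, with closed domains. We have $m=0$ and $\mi(f)=[0,\infty)\times\{0\}$, and we take $z=0$. The case $f_2=-\sqrt{st}$ is a textbook example of the failure of the subdifferential sum rule.

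\begin{thm}\label{thm:plane}
Let $\sum\lam_k=\infty$ and $x_0=(1,0)$. For the problem~\eqref{eq:plane}, either version of the PPA converges if $\sum\lam_k\gamma(\lam_k)<\infty$, and tends to infinity otherwise (almost surely in the random case). Moreover:
\begin{enumerate}
\item For each $\beta\in(0,1)$, the parameters can be chosen so that $\gamma(\lam)\asymp\lam^\beta$ on $(0,1]$.
\item For each sequence with $\sum\lam_k=\infty$, they can be chosen so that $\sum\lam_k\gamma(\lam_k)=\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Convergence is given by Theorem~\ref{thm:main}(1). Write $h:=f_2$ and $\kappa(\lam):=-h_\lam(1,0)$. The function $h$ is nonincreasing in each variable, and hence so is $h_\lam$. Since $t^2+(t-t')^2\ge t'^2/2$, for $s\le1$ we have
\begin{equation*}
F_\lam(s,t)\ge h_{2\lam}(s,0)\ge-\kappa(2\lam).
\end{equation*}
Also $F_\lam(1,0)=-\kappa(\lam)$. Together with~\eqref{eq:gapprop} this gives
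\begin{equation*}
\kappa(\lam)\le\gamma(\lam)\le2\gamma(\lam/2)\le2\kappa(\lam).
\end{equation*}

Let $s\ge1$, $t\ge0$ and $(s',t'):=J^2_\lam(s,t)$. By monotonicity, $s'\ge s$ and
\begin{equation*}
-h(s',t')\ge-h_\lam(s,t)\ge\kappa(\lam).
\end{equation*}
Optimality in the first variable gives
\begin{equation*}
s'-s=\lam\sum_ic_i(1-\alpha_i)(t'/s')^{\alpha_i}\ge(1-\theta)\lam\,\frac{-h(s',t')}{s'}.
\end{equation*}
Hence $s'^2-s^2\ge(1-\theta)\lam\kappa(\lam)$, while $J^1_\lam$ does not change the first coordinate. If $\sum\lam_k\gamma(\lam_k)=\infty$, the first coordinate of the cyclic iterates thus tends to infinity. The same is true almost surely for the random iterates, because the sum over $\{k\colon r_k=2\}$ diverges almost surely, by symmetry and the zero-one law.

(1) Take $h=-s^{1-\alpha}t^\alpha$ with $\alpha/(2-\alpha)=\beta$. Testing the envelope with the point $(1,\lam^{1/(2-\alpha)})$ gives $\kappa(\lam)\ge\frac12\lam^\beta$. At distance $r$ from $(1,0)$ we have $h\ge-r^\alpha-r$, which gives $\kappa(\lam)\le C\lam^\beta$ for $\lam\le1$.

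(2) Take $c_i=2^{-i}$. Testing with the point $(1,c_i\min\{1,\lam\})$ gives
\begin{equation*}
\kappa(\lam)\ge\tfrac12c_i^2\min\{1,\lam\}^{\alpha_i}\qquad\text{for every }i.
\end{equation*}
By monotone convergence we can choose $\alpha_i\in(0,\frac12]$ with $\sum_k\lam_k\min\{1,\lam_k\}^{\alpha_i}\ge8^i$. Then $\sum_k\lam_k\kappa(\lam_k)\ge2^{i-1}$ for every $i$.
\end{proof}

For example, with $f_2=-\sqrt{st}$ and $\lam_k=(k+1)^{-3/4}$ the iterates tend to infinity, although~\eqref{eq:l2} holds.

\begin{rem}[The endpoint $\beta=1$]\label{rem:endpoint}
For $f_1(s)=s$ and $f_2(s)=-s$ on $\rls$ we have $\gamma(\lam)=\lam$. The random order version is then a random walk with steps $\pm\lam_k$, which converges almost surely if and only if $\sum\lam_k^2<\infty$.

For the cyclic order version, the exponent $2$ cannot be increased. Let $\alpha>0$, keep $f_1$ from~\eqref{eq:plane}, and put $f_2(s,t):=|t|^{1+\alpha}s^{-\alpha}-t$ for $s\ge1$ and $f_2:=\infty$ otherwise. Then $\gamma(\lam)=O(\lam)$ by Example~\ref{exa:gap}(b). For $s\ge1$, the point $(s',t')=J^2_\lam(s,0)$ satisfies $t'>0$ and
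\begin{equation*}
t'=\lam\bigl[1-(1+\alpha)(t'/s')^\alpha\bigr],\qquad s'-s\ge\alpha\lam(t'/s')^{1+\alpha}.
\end{equation*}
If the iterates from $(1,0)$ converge, then $t'\to0$ along the cycles, so $t'\sim\lam_k$ and $\sum\lam_k^{2+\alpha}<\infty$.
\end{rem}

\subsection*{The lower bound on the step sizes}
The next construction turns a vector through a right angle by many small projections, an idea taken from H.~Hundal's example of alternating projections that do not converge in norm~\cite{hundal}. In our construction the iterates moreover keep returning to one fixed direction, which destroys even weak convergence.

\begin{thm}\label{thm:hilbert}
Let $(\lam_k)$ be positive and nonincreasing, with $\inf_{k\ge1}k\lam_k=0$. There are nonnegative convex lsc functions $f_1,f_2$ on $\ell^2\times\ell^2$, both vanishing at the origin, and a starting point, with the following properties. The cyclic order version does not converge weakly, and the random order version fails to converge weakly with probability at least $4/5$.
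\end{thm}

Here $\gamma=0$. The theorem applies, for instance, to $\lam_k=1/((k+2)\log(k+2))$, which satisfies~\eqref{eq:l2}.

\begin{proof}
Step 1: The route. Let $e_0,e_1,\dots$ be an orthonormal basis of $\ell^2$. We group the \emph{stages} $i=1,2,\dots$ into consecutive \emph{phases} $j=1,2,\dots$. Phase $j$ has $2M_j$ stages, where $M_j:=10\cdot2^j$. With $\vartheta:=\pi/(2M_j)$ and $l=1,\dots,M_j$, assign to the $l$-th stage of the first half of the phase the orthonormal vectors
\begin{equation*}
q_i:=\cos(l\vartheta)e_j+\sin(l\vartheta)e_0,\qquad a_i:=\sin(l\vartheta)e_j-\cos(l\vartheta)e_0 .
\end{equation*}
In the second half use the same formulas with $(e_0,e_{j+1})$ in place of $(e_j,e_0)$. Put $p_0:=e_1$ and $p_i:=\langle p_{i-1},q_i\rangle q_i$. Then $p_{i-1}-p_i$ is a positive multiple of $a_i$, and
\begin{equation*}
1\ge\|p_i\|\ge\prod_j\cos^{2M_j}\Bigl(\frac\pi{2M_j}\Bigr)\ge1-\sum_j\frac{\pi^2}{4M_j}>\frac34 .
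\end{equation*}
The vector $p_i$ is a positive multiple of $e_0$ in the middle of phase $j$, and of $e_{j+1}$ at its end. If stage $i$ belongs to phase $j$, the formulas show that
\begin{equation}\label{eq:signs}
\langle a_i,p_{i'}\rangle\le0\ \text{ for all }i'\ge i\text{ in phase }j,\qquad\langle a_i,e_{j'}\rangle\le0\ \text{ for all }j'>j .
\end{equation}

Step 2: The timetable. Let $\eta_i:=2^{-i}/100$ and $Q_i:=1+16\eta_i^{-2}$. Stage $i$ will occupy the indices $s_i\le k<t_i$, where $t_i:=Q_is_i$, and $s_{i+1}:=t_i$ within a phase. Put
\begin{equation*}
\rho_i:=\eta_i/s_i,\qquad L_i:=\rho_i/\lam_{t_i}.
\end{equation*}
It remains to choose the first index $s$ of each phase $j$. The sum $\tau_j$ of the step sizes over the phase is at most $s\lam_s\prod Q_i$, where the product is over the stages of the phase and does not depend on $s$. Since $\liminf_kk\lam_k=0$, we can choose $s\ge1$ beyond the end of the previous phase so that
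\begin{equation}\label{eq:time}
\tau_j\sum_{i\text{ in phases }1,\dots,j-1}L_i\le\eta_j .
\end{equation}

Step 3: The functions. Write the points of $\ell^2\times\ell^2$ as $(v,w)$, and set
\begin{equation*}
f_1:=\iota_{\ell^2\times\{0\}},\qquad f_2(v,w):=\sum_{i\ge1}L_i\bigl(\langle a_i,v\rangle-w_i/\sqrt{\rho_i}\bigr)^+,\qquad x_0:=(e_1,0).
\end{equation*}
These functions are nonnegative, convex and lsc, and they vanish at the origin. The resolvent $J^1_\lam$ resets $w$ to $0$. If all $w_i\ge0$, then $(v',w'):=J^2_\lam(v,w)$ satisfies
\begin{equation*}
v=v'+\sum_ib_ia_i,\quad w_i'=w_i+\frac{b_i}{\sqrt{\rho_i}},\quad b_i:=\min\bigl\{\lam L_i,\bigl(\rho_i\langle a_i,v'\rangle-\sqrt{\rho_i}\,w_i\bigr)^+\bigr\}.
\end{equation*}
To see this, minimize first over each $w_i'$ with $v'$ fixed. This gives the formula for $w'_i$, and the minimal value is a $C^1$ function of $\langle a_i,v'\rangle$ with derivative $b_i/\lam$. Since $b_i\le\rho_i\|v'\|$ and $\sum\rho_i<\infty$, we have $w'\in\ell^2$, and the sum of the minimal values may be differentiated termwise in $v'$. This gives the formula for $v$.

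The second component of the iterates thus stays nonnegative. In both versions, the first component $v_k$ of $u_k$ satisfies
\begin{equation}\label{eq:implicit}
\begin{gathered}
v_k=v_{k+1}+\sum_iB_{ik}(v_{k+1}),\\
B_{ik}(v):=\chi_k\min\bigl\{\lam_kL_i,(\rho_i\langle a_i,v\rangle-c_{ik})^+\bigr\}a_i,
\end{gathered}
\end{equation}
with certain $\chi_k\in\{0,1\}$ and $c_{ik}\ge0$. Call the index $k$ \emph{clean} if $\chi_k=1$ and $c_{ik}=0$ for all $i$. In the cyclic case every $k$ is clean. In the random case $k$ is clean whenever $(r_{k-1},r_k)=(1,2)$. Each $B_{ik}$ is a monotone operator.

Step 4: Comparison with the route. For each stage $i$ define numbers $\beta_{i,k}\in[0,1]$, $s_i\le k\le t_i$, by
\begin{equation*}
\beta_{i,s_i}:=\|p_{i-1}-p_i\|,\qquad\beta_{i,k}=\beta_{i,k+1}+\chi_k(\rho_i\beta_{i,k+1}-c_{ik})^+ .
\end{equation*}
They are nonincreasing in $k$, and each clean index multiplies them by $(1+\rho_i)^{-1}\le1-\rho_i/2$. Split the stage into $8s_i\eta_i^{-2}$ pairs of consecutive indices. In the random case these pairs independently show the pattern $(1,2)$ with probability $1/4$. Hence, in both cases,
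\begin{equation*}
\expe\beta_{i,t_i}\le(1-\rho_i/8)^{8s_i\eta_i^{-2}}\le\exp(-1/\eta_i)\le\eta_i .
\end{equation*}

For $k$ in stage $i$ put $\tilde v_k:=p_i+\beta_{i,k}a_i$ and $\tilde v_k':=p_i+\beta_{i,k+1}a_i$. These points lie on $[p_{i-1},p_i]$. Since $\lam_kL_i\ge\rho_i$ and $\langle a_i,p_i\rangle=0$, they satisfy $\tilde v_k=\tilde v_k'+B_{ik}(\tilde v_k')$. For $k$ in no stage put $\tilde v_k=\tilde v_k':=p_i$, where $i$ is the number of completed stages. Then $\tilde v_0=v_0$. Also $\tilde v_{k+1}=\tilde v_k'$, except when $k+1=t_i$, in which case they are at distance $\beta_{i,t_i}$. By~\eqref{eq:implicit} and the monotonicity of $\sum_iB_{ik}$,
\begin{equation*}
\|v_{k+1}-\tilde v_k'\|\le\|v_k-\tilde v_k\|+\sum_{i\colon k\notin[s_i,t_i)}\|B_{ik}(\tilde v_k')\| .
\end{equation*}

We sum the last terms over $k$. For a fixed $i$, the indices $k<s_i$ contribute at most $s_i\rho_i=\eta_i$. By~\eqref{eq:signs}, an index $k\ge t_i$ contributes nothing unless it belongs to a later phase, and then it contributes at most $\lam_kL_i$. Using~\eqref{eq:time} we arrive at
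\begin{equation*}
R:=\sup_k\|v_k-\tilde v_k\|\le\sum_i\beta_{i,t_i}+2\sum_i\eta_i,\qquad\text{so that}\qquad\expe R\le\frac3{100}.
\end{equation*}
Thus $R\le\frac14$ in the cyclic case, and with probability at least $4/5$ in the random case. Whenever $R\le\frac14$, we have $\langle v_k,e_0\rangle\ge\frac12$ in the middle of every phase and $\langle v_k,e_0\rangle\le\frac14$ at its end. Then $(u_k)$ does not converge weakly.
\end{proof}

\subsection*{Final remarks}
Theorems~\ref{thm:main} and~\ref{thm:hilbert} show that a nonincreasing sequence with $\sum\lam_k=\infty$ gives weak convergence for all problems satisfying~\eqref{eq:step} if and only if $\inf_{k\ge1}k\lam_k>0$. The sharpness of~\eqref{eq:step} itself refers to classes of problems; an individual problem may converge without it, as Theorem~\ref{thm:bounded} shows. For the class $\gamma(\lam)=O(\lam^\beta)$ and step sizes at most $1$ with $\sum\lam_k=\infty$, the exact condition in locally compact spaces is $\sum\lam_k^{1+\beta}<\infty$. We have proved this for both orders when $0<\beta<1$, and for the random order when $\beta=1$. For the cyclic order with $\beta=1$, Remark~\ref{rem:endpoint} shows that the exponent $2$ is optimal, but we have not decided whether borderline step sizes such as $\lam_k=(k+1)^{-1/2}$ always give convergence.

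\begin{thebibliography}{99}

\bibitem{acc} H.~Attouch, A.~Cabot, and M.-O.~Czarnecki, \emph{Asymptotic behavior of nonautonomous monotone and subgradient evolution equations}, Trans. Amer. Math. Soc., 370 (2018), pp.~755--790.

\bibitem{mm} M.~Ba\v{c}\'ak, \emph{Computing medians and means in Hadamard spaces}, SIAM J. Optim., 24 (2014), pp.~1542--1566.

\bibitem{book} M.~Ba\v{c}\'ak, \emph{Convex analysis and optimization in Hadamard spaces}, De Gruyter, Berlin, 2014.

\bibitem{variational} M.~Ba\v{c}\'ak, \emph{A variational approach to stochastic minimization of convex functionals}, Pure Appl. Funct. Anal., 3 (2018), pp.~287--295.

\bibitem{challenges} M.~Ba\v{c}\'ak, \emph{Old and new challenges in Hadamard spaces}, Japan. J. Math., 18 (2023), pp.~115--168.

\bibitem{bertsekas} D.~P. Bertsekas, \emph{Incremental proximal methods for large scale convex optimization}, Math. Program., 129 (2011), pp.~163--195.

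\bibitem{bianchi} P.~Bianchi, \emph{Ergodic convergence of a stochastic proximal point algorithm}, SIAM J. Optim., 26 (2016), pp.~2235--2260.

\bibitem{bianchihachem} P.~Bianchi and W.~Hachem, \emph{Dynamical behavior of a stochastic forward-backward algorithm using random monotone operators}, J. Optim. Theory Appl., 171 (2016), pp.~90--120.

\bibitem{hundal} H.~S. Hundal, \emph{An alternating projection that does not converge in norm}, Nonlinear Anal., 57 (2004), pp.~35--61.

\bibitem{ohtapalfia} S.~Ohta and M.~P\'alfia, \emph{Discrete-time gradient flows and law of large numbers in Alexandrov spaces}, Calc. Var. Partial Differential Equations, 54 (2015), pp.~1591--1610.

\bibitem{passty} G.~B. Passty, \emph{Ergodic convergence to a zero of the sum of monotone operators in Hilbert space}, J. Math. Anal. Appl., 72 (1979), pp.~383--390.

\bibitem{pischke} N.~Pischke, \emph{Weak convergence of the stochastic proximal point method in metric spaces}, arXiv:2605.20805 (2026).

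\bibitem{rs} H.~Robbins and D.~Siegmund, \emph{A convergence theorem for non negative almost supermartingales and some applications}, in Optimizing Methods in Statistics, Academic Press, New York, 1971, pp.~233--257.

\bibitem{schoetz} C.~Sch\"otz, \emph{Variance inequalities for transformed Fr\'echet means in Hadamard spaces}, arXiv:2310.13668 (2023).

\bibitem{shamirzhang} O.~Shamir and T.~Zhang, \emph{Stochastic gradient descent for non-smooth optimization: convergence results and optimal averaging schemes}, in Proceedings of the 30th International Conference on Machine Learning, 2013, pp.~71--79.

\end{thebibliography}

\end{document}
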